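# Cooperation in Metric Network Creation: Short Paths Suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much selfish agents must cooperate to build a good network is a basic question about network formation. We consider the bilateral game on a metric host graph, where both endpoints of an edge pay $\alpha$ times its length. Gawendowicz, Lenzner, and Weyand proved that the total distance in a strong equilibrium is within a factor $\mathcal O(\sqrt\alpha)$ of that in a social optimum. For $n$ agents and $\alpha\in\mathcal O(n)$, this yields a tight price of anarchy of $\Theta(\sqrt\alpha)$.

We give a short, self-contained proof. Its distance bound uses one kind of deviation: a small group of agents joins itself by a path, in any order. The proof covers all $\alpha$ and $n$, gives a smaller constant, and needs only coalitions of size $2\lceil\sqrt\alpha\rceil$. For $1\le\alpha\le n$, this size is asymptotically optimal.

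## 1 Introduction

Large communication networks are built by independent parties, each of which weighs the price of its links against the quality of its connections. Network creation games model this process, and the price of anarchy (PoA) measures how much worse the outcome can be than a central design. One expects the loss to shrink when agents may act together.

Gawendowicz, Lenzner, and Weyand [11] confirmed this for the *bilateral generalized network creation game* (BGNCG) with metric edge lengths. For $1\le\alpha\le n$, the PoA drops from $\Theta(\alpha)$ under pairwise stability to $\Theta(\sqrt\alpha)$ when arbitrary coalitions may deviate. Their proof constructs two coalitions of linear size and tracks several classes of agents through them. In this paper, we derive the same result by adding up a single inequality about paths.

### 1.1 Model and Notation

An instance of the *metric BGNCG* (M-BGNCG) consists of a parameter $\alpha>0$ and a complete host graph $H$ on a set $V$ of $n\ge2$ agents. Its edge weights $w(u,v)\ge0$ satisfy the triangle inequality, and we set $w(u,u)=0$. A *network* is a subgraph $G=(V,E)$ of $H$. We write $w(E)$ for its total weight and $d_G(u,v)$ for the shortest-path distance, which is $\infty$ if there is no path. For $X,Y\subseteq V$, let
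$$d_G(u,Y)=\sum_{y\in Y}d_G(u,y)\qquad\text{and}\qquad d_G(X,Y)=\sum_{x\in X}d_G(x,Y).$$
The cost of agent $u$ is her *edge cost* plus her *distance cost*:
$$cost(u,G)=\alpha\sum_{v:\{u,v\}\in E}w(u,v)+d_G(u,V).$$
Summing over all agents gives the *social cost* $cost(G)=2\alpha\,w(E)+d_G(V,V)$. Let $OPT=(V,E_{OPT})$ be a network that minimizes it.

A *move* of a nonempty coalition $\Gamma\subseteq V$ may delete edges with an endpoint in $\Gamma$ and add edges with both endpoints in $\Gamma$. It is *improving* if it strictly lowers the cost of every member. We use two solution concepts from [10].

- **Bilateral Strong Equilibrium (BSE):** no coalition has an improving move.
- **Bilateral $q$-Strong Equilibrium ($q$-BSE):** the network is connected, and no coalition of at most $q$ agents has an improving move.

We add connectivity to the second definition because small coalitions may be unable to escape infinite cost. A network in BSE is automatically connected, since otherwise all agents improve by building $H$. Hence it is in $q$-BSE for every $q$. The *PoA* of a solution concept is the supremum of $cost(G)/cost(OPT)$ over all its equilibria $G$ in instances with the given $n$ and $\alpha$.

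### 1.2 Related Work

The network creation game is due to Fabrikant, Luthra, Maneva, Papadimitriou, and Shenker [7]. Corbo and Parkes [5] introduced its bilateral version, and Demaine, Hajiaghayi, Mahini, and Zadimoghaddam [6] showed that their PoA bound is tight. Friedrich, Gawendowicz, Lenzner, and Zahn [10] studied coalitions in that version. These games have unit edge lengths. Bilò, Friedrich, Lenzner, and Melnichenko [4] introduced the unilateral game on weighted host graphs, whose PoA is $\Theta(\alpha)$ [4, 9].

The closest work is [11], which contains the only earlier proof of our main theorem that we know of. That proof partitions the agents into near, middle, and remote ones. A first coalition builds a balanced tree on the near agents, whose depth is estimated separately for two ranges of $\alpha$. This identifies a well-connected subset of them. A second coalition attaches selected middle agents to that subset, and the gains on the two sides are estimated separately. Our proof needs neither construction.

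We retain from [11] the use of a central reference agent and the diameter bound that handles the $\mathcal O(\sqrt\alpha)$ remotest agents. The passage from distance cost to social cost, the bound $2(n-1)$, and the lower-bound instances also follow [11]. The shortest-path-tree comparison goes back to Albers, Eilts, Even-Dar, Mansour, and Roditty [1]. All of these facts are proved below.

Two other tools are borrowed. Examining a coalition member who fails to gain is standard for strong equilibria, as in Andelman, Feldman, and Mansour [2]. Apt, de Keijzer, Rahn, Schäfer, and Simon [3] sum such inequalities over coalitions of bounded size in coordination games. Cutting a sorted list into equal blocks and charging each block to its predecessor is the linear grouping technique of Fernandez de la Vega and Lueker [8].

### 1.3 Our Contribution

Consider $s$ agents whose pairwise host distances are at most $\delta$. They can join themselves by a path of length at most $s\delta$, at a price of at most $2\alpha\delta$ each. In an equilibrium one of them refuses, and this forces their average distance to be at most $(s+4\alpha/s)\delta$. For $s\approx2\sqrt\alpha$, that is $\mathcal O(\sqrt\alpha)\,\delta$. It remains to cover the pairs of agents by such groups, which takes one sort.

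The complete proof of the distance bound consists of Lemma 1, Lemma 4, and Theorem 5. Corollary 6 deduces the PoA bound, and Theorem 3 is needed only for tightness. Table 1 compares the results.

| | In [11] | Here |
|---|---|---|
| Distance cost ratio in BSE | $\le380\sqrt\alpha$ | $\le36\lceil\sqrt\alpha\rceil$ [Thm. 5] |
| Range of this bound | $\alpha\in\omega(1)$, $\alpha\le n^2$ | all $\alpha$ and $n$ |
| Coalition size used | $\Omega(n)$ | $\le2\lceil\sqrt\alpha\rceil$ |
| PoA for BSE, $\alpha\ge1$ | $\mathcal O(\min\{\sqrt\alpha+\alpha\sqrt\alpha/n,\ n\})$ | the same [Cor. 6] |
| PoA for $q$-BSE, $q\ge2$, $1\le\alpha\le n$ | not considered | $\Theta(\sqrt\alpha+\alpha/q)$ [Cor. 7] |

*Table 1. Bounds for the M-BGNCG.*

The last row is a by-product. The authors of [11] expected that avoiding a high PoA requires $\Omega(n)$ cooperating agents. For $1\le\alpha\le n$, coalitions of size $\Theta(\sqrt\alpha)$ already give the same asymptotic PoA as unrestricted ones.

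## 2 Preliminaries

Fix an agent $v^*$ that minimizes $\sum_{v\in V}w(v^*,v)$. Write $r(v)=w(v^*,v)$, $r(X)=\sum_{v\in X}r(v)$, and $D=r(V)$. The triangle inequality and the choice of $v^*$ give
$$w(u,v)\le r(u)+r(v)\qquad\text{and}\qquad d_{OPT}(V,V)\ge\sum_{u,v\in V}w(u,v)\ge nD. \tag{1}$$
The first inequality limits the diameter of any connected network.

**Lemma 1.** *In a connected network, every distance is at most $2D$.*

*Proof.* Bound each edge $\{u,v\}$ of a simple path by $r(u)+r(v)$. Every agent is counted at most twice. ∎

The second lemma reduces social cost to distance cost.

**Lemma 2.** *Every network $G$ in $1$-BSE has a spanning tree $T=(V,E_T)$ with*
$$cost(G)\le cost(T)\le2\Big(1+\frac\alpha n\Big)d_G(V,V).$$

*Proof.* Choose $z$ with $d_G(z,V)\le d_G(V,V)/n$, and let $T$ be a shortest-path tree of $G$ rooted at $z$. If an agent $u$ deletes all her edges outside $T$, the network still contains $T$, so her cost becomes at most $cost(u,T)$. This move is not improving, so $cost(u,G)\le cost(u,T)$. Summing over $u$ gives the first inequality.

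The edge from an agent to her parent weighs at most her distance to $z$, so $w(E_T)\le d_G(z,V)$. Routing every pair through $z$ gives $d_T(V,V)\le2n\,d_G(z,V)$. Hence $cost(T)\le2(\alpha+n)\,d_G(z,V)$, which gives the second inequality. ∎

## 3 The BGNCG on Metric Host Graphs

We start with the lower bounds that our analysis will match. The first instance is that of [11], and the second is their star instance with weights adapted to the coalition size. The upper bounds do not depend on this theorem.

**Theorem 3.** *The PoA of the M-BGNCG is at least*

1. *$\frac{n\sqrt\alpha}{24(n+\alpha)}$ for BSE, if $1\le\alpha\le n^2$;*
2. *$\frac{\alpha}{4q}$ for $q$-BSE, if $1\le q\le\alpha\le n$.*

*Proof.* A spanning star of total weight $W$ has social cost $2(\alpha+n-1)W$. Also, an improving move always results in a connected network.

*Proof of (1).* Let $m=\lceil\sqrt\alpha/2\rceil$, so that $m^2\le\alpha$ and $n-m\ge n/3$. Place agents $v_0,\dots,v_m$ at positions $0,\dots,m$, and all other agents at position $0$. An edge between positions $i$ and $j$ has weight $\min\{2,|i-j|\}$. Let $G$ consist of the path $v_0,\dots,v_m$ and all edges within position $0$.

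An improving move must add an edge, because all edges of positive weight are bridges. Among the endpoints of new edges, let $x$ have the smallest position, say $i$. For each $j<i$, only the edge $\{v_j,v_{j+1}\}$ can join positions at most $j$ to larger positions. So these edges remain, and $x$ gets no closer to any agent at a position at most $i$. She therefore saves at most $1+\dots+m\le\alpha$ in distance cost.

Her edge cost, however, rises by at least $\alpha$. If $x\ne v_i$, she paid nothing before, and her new edge weighs at least $1$. If $x=v_i$, her new edge weighs $2$, and the only edge of positive weight she can lose is $\{v_i,v_{i+1}\}$, which weighs $1$. Thus $x$ does not improve, and $G$ is in BSE.

We have $cost(G)\ge2(n-m)(1+\dots+m)\ge nm^2/3$, whereas the star centered at $v_0$ costs at most $4m(\alpha+n)$. The claim follows from $m\ge\sqrt\alpha/2$.

*Proof of (2).* Let $a=\alpha/(2q)$, so that $1/2\le a\le n-1$. Give weight $a$ to all edges at one agent $z$, and weight $1$ to all other edges. These weights are metric. Let $G$ be the star centered at $z$.

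An improving move to a network $G'$ must add an edge between two leaves. Let $C$ be the component of $G'-z$ that contains this edge. Every agent of $C$ has a new edge and so belongs to the coalition, which gives $|C|\le q$. Since $G'$ is connected, some $x\in C$ keeps her edge to $z$. Her edge cost rises by at least $\alpha$. She gets closer only to agents of $C$, so she saves at most $2aq=\alpha$. Thus $x$ does not improve, and $G$ is in $q$-BSE.

The star $G$ weighs $(n-1)a$, whereas a star centered at a leaf weighs $n-2+a\le2(n-1)$. The cost ratio is at least $a/2$. ∎

We turn to the upper bounds. The following lemma is the only place where they use cooperation.

**Lemma 4.** *Let $G$ be in $q$-BSE, and let $S$ be a set of $s$ agents, $1\le s\le q$, with $w(x,y)\le\delta$ for all $x,y\in S$. Then*
$$d_G(S,S)\le(s^3+4\alpha s)\,\delta.$$

*Proof.* Take any path in $H$ with node set $S$, and let the coalition $S$ add its missing edges to $G$. Call the result $G'$. Some $u\in S$ does not improve, so she saves no more in distance than she pays for her at most two new edges. None of her distances increases, so the same holds for her saving towards $S$ alone. Hence
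$$d_G(u,S)\le d_{G'}(u,S)+2\alpha\delta\le\big(1+\dots+(s-1)\big)\delta+2\alpha\delta\le\Big(\frac{s^2}2+2\alpha\Big)\delta.$$
Routing every pair through $u$ gives $d_G(S,S)\le2s\,d_G(u,S)$, which proves the claim. ∎

Adding up this inequality over pairs of blocks gives the main theorem.

**Theorem 5.** *Let $k\ge1$ be an integer, and let $G$ be an M-BGNCG network in $2k$-BSE. Then*
$$d_G(V,V)\le\Big(20k+\frac{16\alpha}k\Big)\,d_{OPT}(V,V).$$
*In particular, every network $G$ in BSE satisfies $d_G(V,V)\le36\lceil\sqrt\alpha\rceil\,d_{OPT}(V,V)$.*

*Proof.* Sort the agents by non-increasing $r$. Cut the list into consecutive blocks $B_0,\dots,B_m$ of $k$ agents each, where only the last block may be smaller. Then $m\le n/k$. At most $2kn$ ordered pairs involve an agent of $B_0$, and by Lemma 1 they contribute at most $4knD$ to $d_G(V,V)$.

Every other pair lies within a set $S=B_i\cup B_j$ with $1\le i\le j\le m$. Each $v\in S$ comes after all $k$ agents of $B_{i-1}$, so $r(v)\le r(B_{i-1})/k$. By (1), Lemma 4 applies with $s\le2k$ and $\delta=2r(B_{i-1})/k$, and gives
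$$d_G(S,S)\le(8k^3+8\alpha k)\,\delta=16(k^2+\alpha)\,r(B_{i-1}).$$
For each $i$ there are at most $n/k$ choices of $j$, and $\sum_i r(B_{i-1})\le D$. Therefore
$$d_G(V,V)\le4knD+\frac nk\cdot16(k^2+\alpha)D=\Big(20k+\frac{16\alpha}k\Big)nD,$$
and $nD\le d_{OPT}(V,V)$ by (1). For a network in BSE, take $k=\lceil\sqrt\alpha\rceil$, so that $\alpha/k\le k$. ∎

Together with Lemma 2, this yields the main PoA bound of [11] with explicit constants.

**Corollary 6.** *For all $\alpha>0$ and $n\ge2$, the PoA of the M-BGNCG for BSE is at most*
$$\min\Big\{72\lceil\sqrt\alpha\rceil\Big(1+\frac\alpha n\Big),\ 2(n-1)\Big\}.$$
*For $\alpha\ge1$, the PoA is thus in $\mathcal O(\max\{\sqrt\alpha,\ \alpha\sqrt\alpha/n\})$. If also $\alpha\in\mathcal O(n)$, it is in $\Theta(\sqrt\alpha)$.*

*Proof.* The first bound follows from Lemma 2, Theorem 5, and $d_{OPT}(V,V)\le cost(OPT)$.

For the second, let $G$ be in BSE and take $T$ from Lemma 2. Since $OPT$ is connected and $w$ is metric, every host edge weighs at most $w(E_{OPT})$. So $w(E_T)\le(n-1)\,w(E_{OPT})$. By Lemma 1 and (1), we also have $d_T(V,V)\le2n(n-1)D\le2(n-1)\,d_{OPT}(V,V)$. Hence $cost(G)\le cost(T)\le2(n-1)\,cost(OPT)$.

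Tightness for $\alpha\in\mathcal O(n)$ follows from part (1) of Theorem 3. ∎

Other choices of $k$ show how the PoA depends on the permitted coalition size.

**Corollary 7.** *For $1\le\alpha\le n$ and $q\ge2$, the PoA of the M-BGNCG for $q$-BSE is in $\Theta(\sqrt\alpha+\alpha/q)$.*

*Proof.* For the upper bound, apply Lemma 2 and Theorem 5 with $k=\min\{\lceil\sqrt\alpha\rceil,\lfloor q/2\rfloor\}$. Every network in BSE is in $q$-BSE, so Theorem 3 gives the lower bounds $\sqrt\alpha/48$ and $\alpha/(4q)$. The latter is trivial if $q>\alpha$. ∎

## 4 Conclusion and Outlook

The $\mathcal O(\sqrt\alpha)$ bound on the distance cost ratio holds as soon as no group of at most $2\lceil\sqrt\alpha\rceil$ agents in a connected network wants to add a path. For $1\le\alpha\le n$, coalitions of this order are both sufficient and necessary to reach the PoA of unrestricted cooperation.

We do not close the gap that [11] leaves between $\alpha=n$ and $\alpha=n^2$, where the PoA for BSE is conjectured to be $\Theta\big(\frac{n\sqrt\alpha}{n+\alpha}+\frac\alpha n\big)$. In our upper bounds, coalitions only add edges, and deletions are made by single agents. Moves that combine the two are a natural next step.
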